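\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\q}{\mathbf{q}}
\newcommand{\ar}{\mathbf{a}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\un}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asu}{Assumption}

\begin{document}
\title{Low-Complexity Switch Scheduling in Heavy Traffic: A One-Slot Proof}
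\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large input queued switches are scheduled with cheap substitutes for the
MaxWeight algorithm. Jhunjhunwala and Maguluri proved that three classes of such
algorithms exhibit state-space collapse and have the same heavy-traffic mean
queue length as MaxWeight. We give one short proof for all three classes. The
weight that a schedule loses against MaxWeight is treated as a random threshold,
above which the queues drift towards the collapse cone in a single time slot.
For randomized algorithms with memory, a scalar recursion for this loss replaces
the analysis of an embedded Markov chain. One drift lemma then gives both
stability and collapse. Apart from basic probability and Markov chain theory, the
only result we quote is duality for the assignment problem. The proof also gives
a logarithmic error bound and wider ranges in the large scale heavy-traffic
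regime.
\end{abstract}

\section{INTRODUCTION}

The input queued switch is a standard model of a router or a data center
fabric. MaxWeight scheduling stabilizes it at every admissible load
\cite{TE,MMAW}, but solves an assignment problem in each time slot. Cheaper
algorithms with the same throughput were developed in \cite{Tas,SK,GPS}.

Delay is harder to analyze than throughput. Using the drift method of
\cite{ES}, Maguluri and Srikant \cite{MS} found the mean total queue length
under MaxWeight as the load of every port tends to one. Their analysis rests on
state-space collapse (SSC): the queue length matrix stays near a cone of
dimension $2n-1$. It was extended in \cite{MBS,HM}, and the error was shown to be
logarithmic in \cite{HVM}. Jhunjhunwala and Maguluri
\cite[Theorems 6, 10 and 13]{JM} proved SSC and the same limit for three classes
of low-complexity algorithms. This is the result that we reprove.

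The proof in \cite{JM}, the only one we know, makes a separate drift computation
for each class. Each computation bounds the drifts of two quadratic functions
and subtracts them. Moment bounds are then taken from \cite{Haj,MS}, and the
limit from \cite{MS}. The third class is much the hardest, because its schedules
can be far from optimal in a given slot. There, stability is taken from
\cite{Tas}, and the chain is sampled at the stopping times at which a MaxWeight
schedule is used. Arrivals, service and unused service are estimated over the
random intervals between these times, with the help of Wald's identity. The
resulting bound must then be carried back to the original chain.

\begin{table*}[t]
\centering
\caption{Constants in the proof, and ranges of $\beta$ in the large scale regime
(Corollary \ref{cor:large})}
\label{tab}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Algorithms & $\eta$ & $W$ & Range in \cite{MS,JM} & Range here & Section\\ \hline
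MaxWeight & $\nu_{\min}$ & $B$ & $>4$ & $>3$ & \ref{sec:2}\\ \hline
Class $\Pi_1(\bnu)$ & $\min\{W_1,1\}$ & $B$ & $>3+\alpha_1$ & $>2+\alpha_1$
 & \ref{sec:1}\\ \hline
Power-of-$d$, random $d$-flip & $1/(2n^3)$ & $B$ & $>6$ & $>5$
 & \ref{sec:1}\\ \hline
Class $\Pi_2$ & $\nu_{\min}$ & $B+2W_2$ & $>2+\max\{\alpha_2,2\}$
 & $>2+\max\{\alpha_2,1\}$ & \ref{sec:2}\\ \hline
Class $\Pi_3$ & $\nu_{\min}$ & $4B/\delta$ & None & $>3+\alpha_3$
 & \ref{sec:3}\\ \hline
\end{tabular}
\end{table*}

\subsection{Main Contributions}

We prove the three theorems together, with no additional hypothesis, by looking
at one time slot at a time. Three observations make this possible.

First, a drift argument does not need a deterministic threshold. It is enough
that the threshold has an exponential moment, however it depends on the queues
(Lemma \ref{lem:drift}). For the third class the threshold is set by the weight
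lost against MaxWeight. This loss grows by at most a constant per slot and is
reset to zero with probability at least $\delta$, so it has such a moment
(Section \ref{sec:3}). No stopping times or embedded chain are needed.

Second, truncating queue lengths at zero cannot move them away from any
nonnegative matrix. So we can bound the distance to a set of nonnegative
matrices directly, by keeping the nearest point fixed for one slot. Unused
service, polar cones and the difference of two drifts do not enter this bound.
The set $\{\mathbf 0\}$ gives stability, and the cone gives SSC.

Third, an optimal dual solution of the assignment problem is itself a point of
the cone. This proves the geometric inequality behind SSC in one line
(Lemma \ref{lem:dual}).

The other ingredients are known. The exponential estimate in Lemma
\ref{lem:drift} is Hajek's technique \cite{Haj}. Tassiulas \cite{Tas} already
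tracked the lost weight in his proof of stability, and its slow growth is used
in \cite{SK}. The truncation inequality at the point $\mathbf 0$ is routine in
stability proofs. The passage from SSC to the mean queue length is the
computation of \cite{MS}, with the test function used in \cite{MBS,HM}. We prove
all of these steps in full.

Section \ref{sec:model} states the theorem and reduces it to one condition.
Sections \ref{sec:1}--\ref{sec:3} check the condition for the three classes. The
proof is completed by Appendices A and B. Section \ref{sec:large} and Appendix C
contain applications, which are listed in Table \ref{tab}.

\section{MODEL AND PRELIMINARIES}
\label{sec:model}

The model is that of \cite{JM}. Bold letters are $n\times n$ matrices, and
$\one$ is the matrix of ones. We write $\ip{\x}{\y}=\sum_{ij}x_{ij}y_{ij}$,
$\norm{\x}^2=\ip{\x}{\x}$ and $\norm{\x}_1=\sum_{ij}|x_{ij}|$. Inequalities and
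positive parts are entrywise. A bar indicates steady state.

\subsection{Arrival and Service Process}

Slot $t$ begins with queue lengths $\q(t)\in\mathbb Z_+^{n\times n}$. The
algorithm selects a \emph{schedule} $\s(t)$, which is a permutation matrix. Then
$\ar(t)$ packets arrive, and
\begin{align}
\q(t+1)&=[\q(t)+\ar(t)-\s(t)]^+\nonumber\\
&=\q(t)+\ar(t)-\s(t)+\un(t).\label{eq:dyn}
\end{align}
The unused service $\un(t)\le\s(t)$ has entries in $\{0,1\}$, and
$\ip{\q(t+1)}{\un(t)}=0$. The \emph{weight} of $\s$ is $\ip{\q}{\s}$, and
$M(\q)$ denotes the largest weight of a schedule.

\begin{asu}
The matrices $\ar(t)$ are identically distributed, and $\ar(t)$ is independent
of the past, including $\s(t)$. Its entries are independent, lie in
$\{0,\dots,a_{\max}\}$, and have means $\lambda_{ij}$ and variances
$\sigma_{ij}^2$. Also, $\pr(\ar(t)=\mathbf 0)>0$.
\end{asu}

\begin{asu}
We have $\blam=(1-\epsilon)\bnu$, where $0<\epsilon<1$ and $\bnu$ is doubly
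stochastic with smallest entry $\nu_{\min}>0$. As $\epsilon\downarrow0$, both
$\bnu$ and $a_{\max}$ stay fixed and $\bsig\to\tilde{\bsig}$.
\end{asu}

Let $\mathcal H_t=(\q(0),\s(0),\dots,\s(t-1),\q(t))$. As in \cite{JM}, every
algorithm we consider comes with a Markov chain $X(t)$ that has two properties.
\begin{itemize}
\item[A.1.] $X(t)$ is a function of $(\mathcal H_t,\s(t))$, and the chain is
irreducible and aperiodic.
\item[A.2.] $\q(t)$ is a function of $X(t)$, and each value of $\q$ arises from
finitely many states.
\end{itemize}
The switch is \emph{stable} if this chain is positive recurrent. We write
$\ex_t$ for expectation given $X(t)$. Except in steady state, the chain starts
from a fixed state. Then $X(t)$ takes finitely many values for each $t$, so the
expectations below are finite.

Put $B=na_{\max}$. For every schedule $\s$,
\begin{gather}
\norm{\ar(t)-\s(t)}\le B,\qquad
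\ex_t\norm{\ar(t)-\s(t)}^2\le 2B,\label{eq:step}\\
|\ip{\q(t+1)-\q(t)}{\s}|\le B.\label{eq:lip}
\end{gather}
The first and last bounds hold because the entries of the two differences are at
most $a_{\max}$ in absolute value. The middle one follows from
$\norm{\ar-\s}^2\le\norm{\ar}^2+n\le a_{\max}\norm{\ar}_1+n$.

\subsection{Geometry}

Let $\mathcal S$ be the space of matrices of the form $x_{ij}=v_i+\tilde v_j$,
and let $\calk=\{\x\in\mathcal S:\x\ge\mathbf 0\}$. We write $z(\q)$ for the
Euclidean distance from $\q$ to $\calk$, which is called
$\norm{\q_{\perp\calk}}$ in \cite{JM}. The orthogonal projection $\x_\parallel$
of $\x$ onto $\mathcal S$ is
\begin{equation}
\label{eq:proj}
x_{\parallel ij}=\frac1n\sum_l x_{il}+\frac1n\sum_k x_{kj}
-\frac1{n^2}\sum_{k,l}x_{kl},
\end{equation}
since this matrix lies in $\mathcal S$ and $\x_\perp=\x-\x_\parallel$ has zero
row and column sums. In particular, for every schedule $\s$,
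\begin{equation}
\label{eq:same}
\s_\parallel=\bnu_\parallel=\one/n.
\end{equation}

The next inequality comes from \cite[Claim 2]{MS}, where it is obtained by
perturbing $\bnu$ in a direction of the polar cone. We use duality instead.

\begin{lemma}
\label{lem:dual}
If $\q\ge\mathbf 0$, then $M(\q)-\ip{\q}{\bnu}\ge\nu_{\min}\,z(\q)$.
\end{lemma}

\begin{proof}
Duality for the assignment problem (Egerv\'ary's theorem
\cite[Chapter 17]{Sch}) states that there are numbers $v_i,\tilde v_j$ with
$y_{ij}:=v_i+\tilde v_j\ge q_{ij}$ and $\sum_iv_i+\sum_j\tilde v_j=M(\q)$. Thus
$\y\in\calk$ and $\ip{\y}{\bnu}=M(\q)$, so
\[
M(\q)-\ip{\q}{\bnu}=\ip{\y-\q}{\bnu}\ge\nu_{\min}\norm{\y-\q}_1 .
\]
Finally, $\norm{\y-\q}_1\ge\norm{\y-\q}\ge z(\q)$.
\end{proof}

\subsection{State-space collapse}

\begin{definition}[\cite{JM}]
An algorithm achieves \emph{SSC} if the switch is stable and there are
$\epsilon_0>0$ and $C_1,C_2,\dots$ such that $\ex[z(\bar\q)^r]\le C_r$ for all
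integers $r\ge1$ and all $\epsilon\le\epsilon_0$. It is \emph{MaxWeight-like} if
\begin{equation}
\label{eq:limit}
\lim_{\epsilon\downarrow0}\epsilon\,\ex\Big[\sum_{ij}\bar q_{ij}\Big]
=\Big(1-\frac1{2n}\Big)\norm{\tilde{\bsig}}^2.
\end{equation}
\end{definition}

The classes in the main theorem are defined in Sections
\ref{sec:1}--\ref{sec:3}.

\begin{theorem}
\label{thm:main}
Under any algorithm in $\Pi_1(\bnu)$, $\Pi_2$ or $\Pi_3$, the switch is stable
for all $\epsilon\in(0,1)$. Take $\eta$ and $W$ from Table \ref{tab}, and set
$R=16W/\eta$ and $\epsilon_0=\eta/(2\norm{\bnu})$. For $\epsilon\le\epsilon_0$,
\begin{gather}
\ex\,e^{z(\bar\q)/R}\le 2R^2,\label{eq:ssc}\\
\bigg|\ex\norm{\bar\q}_1-\Big(1-\frac1{2n}\Big)
\frac{\norm{\bsig}^2}{\epsilon}\bigg|
\le n^2R\log\frac{6R^2}{\epsilon}.\label{eq:mean}
\end{gather}
In particular, the algorithm achieves SSC and is MaxWeight-like.
\end{theorem}

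The last sentence follows because $R$ does not depend on $\epsilon$. Indeed,
Eq.~\eqref{eq:ssc} gives $C_r=2\,r!\,R^{r+2}$, and Eq.~\eqref{eq:mean}
multiplied by $\epsilon$ gives Eq.~\eqref{eq:limit}.

\subsection{Lyapunov Drift}

We need only the following property of an algorithm.

\begin{definition}
Let $0<\eta\le1$ and $W\ge B$. Condition $C(\eta,W)$ holds if there is a
nonnegative function $D(t)$ of $X(t)$, called the \emph{deficit}, such that
\begin{gather}
\ex_t\ip{\q(t)}{\s(t)-\bnu}\ge\eta\,z(\q(t))-D(t)
\quad\text{for all }t,\label{eq:weight}\\
\limsup_{t\to\infty}\ex\,e^{D(t)/W}\le2.\label{eq:tail}
\end{gather}
\end{definition}

We will twice use an elementary fact about real sequences, which follows by
iteration. If $0<c\le1$ and $x_{t+1}\le(1-c)x_t+b_t$, then
\begin{equation}
\label{eq:rec}
\limsup x_t\le c^{-1}\limsup b_t.
\end{equation}

\begin{lemma}
\label{lem:drift}
Let $\mathcal A$ be a nonempty closed convex set of nonnegative matrices. Let
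$\y(t)$ be its nearest point to $\q(t)$, and $\w(t)=\q(t)-\y(t)$. Suppose that,
for some $\gamma\in(0,1]$ and all $t$,
\begin{equation}
\label{eq:inward}
\ex_t\ip{\w(t)}{\ar(t)-\s(t)}\le-\gamma\norm{\w(t)}+D(t),
\end{equation}
where $D(t)\ge0$ is a function of $X(t)$ satisfying Eq.~\eqref{eq:tail} with
$W\ge B$. Then, for $L=8W/\gamma$,
\[
\limsup_{t\to\infty}\ex\,e^{\norm{\w(t)}/L}\le2L^2.
\]
\end{lemma}

If $\norm{\w}$ is large compared with the deficit, its exponential contracts in
expectation. Otherwise, its exponential is bounded in terms of the deficit.
Adding the two bounds gives a linear recursion. Appendix A carries this out.

\begin{proposition}
\label{prop:ssc}
Under $C(\eta,W)$, the switch is stable and $\ex\norm{\bar\q}^2<\infty$. If also
$\epsilon\le\eta/(2\norm{\bnu})$, then Eq.~\eqref{eq:ssc} holds with
$R=16W/\eta$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:drift} to $\mathcal A=\{\mathbf 0\}$ and to
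$\mathcal A=\calk$. In both cases $\y\in\mathcal S$, so $\ip{\y}{\s-\bnu}=0$ by
Eq.~\eqref{eq:same}. Omitting the argument $t$, Eq.~\eqref{eq:weight} gives
\begin{align}
\ex_t\ip{\w}{\ar-\s}&=-\epsilon\ip{\w}{\bnu}-\ex_t\ip{\q}{\s-\bnu}\nonumber\\
&\le-\epsilon\ip{\w}{\bnu}-\eta\,z(\q)+D.\label{eq:both}
\end{align}

For $\mathcal A=\{\mathbf 0\}$ we have $\w=\q\ge\mathbf 0$, so
Eq.~\eqref{eq:inward} holds with $\gamma=\epsilon\nu_{\min}$. Hence an
exponential moment of $\norm{\q(t)}$ is bounded in $t$. By Markov's inequality
and A.2, some finite set of states has probability at least $1/2$ at all times.
This is impossible for a transient or null recurrent chain, so the switch is
stable. By A.1, $X(t)$ converges in distribution, and Fatou's lemma gives
$\ex\norm{\bar\q}^2<\infty$.

For $\mathcal A=\calk$ we have $\norm{\w}=z(\q)$, and
$\epsilon|\ip{\w}{\bnu}|\le\eta\norm{\w}/2$ by the bound on $\epsilon$. So
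Eq.~\eqref{eq:both} gives Eq.~\eqref{eq:inward} with $\gamma=\eta/2$, and
Fatou's lemma gives Eq.~\eqref{eq:ssc}.
\end{proof}

\begin{lemma}
\label{lem:mean}
If the switch is stable, $\ex\norm{\bar\q}^2<\infty$, and Eq.~\eqref{eq:ssc}
holds with $R\ge16$, then Eq.~\eqref{eq:mean} holds.
\end{lemma}

The proof, in Appendix B, equates the steady-state means of
$\norm{\q_\parallel}^2$ in two consecutive slots. Given Proposition
\ref{prop:ssc} and Lemma \ref{lem:mean}, Theorem \ref{thm:main} follows once each
class is shown to satisfy $C(\eta,W)$. This is done in Propositions
\ref{prop:1}, \ref{prop:2} and \ref{prop:3}. The class parameters $W_1$, $W_2$
and $\delta$ below do not depend on $\epsilon$.

\section{Class 1: Improving a Random Schedule}
\label{sec:1}

\subsection{State space collapse}

\begin{definition}[\cite{JM}]
The class $\Pi_1(\bnu)$ consists of the algorithms for which, for some $W_1>0$
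and all $t$,
\[
\ex_t\ip{\q(t)}{\s(t)}\ge\ip{\q(t)}{\bnu}+W_1z(\q(t)).
\]
\end{definition}

\begin{proposition}
\label{prop:1}
Algorithms in $\Pi_1(\bnu)$ satisfy $C(\min\{W_1,1\},B)$.
\end{proposition}

\begin{proof}
Take $D(t)=0$.
\end{proof}

\subsection{Power-of-$d$ and random $d$-flip}

\emph{Power-of-$d$} uses the heaviest of $d\ge2$ independent uniform schedules.
\emph{Random $d$-flip} draws one uniform schedule and makes $d\ge1$ attempts to
improve it. Each attempt picks two distinct inputs uniformly and exchanges their
outputs if this raises the weight. For both algorithms, $X(t)=\q(t)$ on the
states reachable from $\mathbf 0$. Conditions A.1 and A.2 hold, since
$\mathbf 0$ has a self-loop and can be reached from every state.

\begin{lemma}[{\cite[Lemma 7]{JM}}]
\label{lem:examples}
For $n\ge2$, both algorithms belong to $\Pi_1(\one/n)$ with $W_1=1/(2n^3)$.
\end{lemma}

So Theorem \ref{thm:main} applies to them under uniform traffic. Appendix C
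treats a single flip and deduces the power-of-$d$ case by the triangle
inequality.

\section{Class 2: Bounded Loss of Weight}
\label{sec:2}

\subsection{State space collapse}

\begin{definition}[\cite{JM}, after \cite{SK}]
The class $\Pi_2$ consists of the algorithms for which, for some $W_2\ge0$ and
all $t$,
\[
\ex_t\ip{\q(t)}{\s(t)}\ge M(\q(t))-W_2.
\]
\end{definition}

\begin{proposition}
\label{prop:2}
Algorithms in $\Pi_2$ satisfy $C(\nu_{\min},B+2W_2)$.
\end{proposition}

\begin{proof}
Take $D(t)=W_2$. Lemma \ref{lem:dual} gives Eq.~\eqref{eq:weight}, and
$e^{1/2}<2$ gives Eq.~\eqref{eq:tail}.
\end{proof}

\subsection{Bursty and pipelined MaxWeight}

MaxWeight itself has $W_2=0$. Its bursty and pipelined variants \cite{SK} use a
schedule that was optimal at most $m$ slots earlier. By Eq.~\eqref{eq:lip}, the
weight of that schedule has since fallen by at most $mB$, and $M$ has risen by
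at most $mB$. So the defining inequality holds with $W_2=2mB$.

\section{Class 3: Sampling with Memory}
\label{sec:3}

\begin{definition}[\cite{JM}, after \cite{Tas}]
The class $\Pi_3$ consists of the algorithms for which, for some $\delta>0$ and
all $t$,
\begin{itemize}
\item[(i)] $\pr\big(\ip{\q(t)}{\s(t)}=M(\q(t))\,\big|\,\mathcal H_t\big)
\ge\delta$;
\item[(ii)] $\ip{\q(t+1)}{\s(t+1)}\ge\ip{\q(t+1)}{\s(t)}$;
\item[(iii)] $\s(t)$ is a function of $X(t)$.
\end{itemize}
\end{definition}

The examples in \cite{JM} are randomly delayed MaxWeight, pick-and-compare, and,
for Bernoulli arrivals, LAURA and SERENA \cite{GPS}.

\begin{proposition}
\label{prop:3}
Algorithms in $\Pi_3$ satisfy $C(\nu_{\min},4B/\delta)$.
\end{proposition}

\begin{proof}
Take $D(t)=M(\q(t))-\ip{\q(t)}{\s(t)}$. This is a function of $X(t)$ by (iii),
and Lemma \ref{lem:dual} gives Eq.~\eqref{eq:weight}. By (ii) and
Eq.~\eqref{eq:lip},
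\[
D(t+1)\le M(\q(t+1))-\ip{\q(t+1)}{\s(t)}\le D(t)+2B.
\]
The history $\mathcal H_{t+1}$ determines $D(t)$. Given this history, $D(t+1)=0$
with probability at least $\delta$, by (i). So, for $W=4B/\delta$,
\begin{align*}
\ex\,e^{D(t+1)/W}&\le\delta+(1-\delta)e^{\delta/2}\,\ex\,e^{D(t)/W}\\
&\le\delta+(1-\delta/2)\,\ex\,e^{D(t)/W},
\end{align*}
where we used $1-\delta\le(1-\delta/2)^2\le(1-\delta/2)e^{-\delta/2}$. Now
Eq.~\eqref{eq:rec} gives Eq.~\eqref{eq:tail}.
\end{proof}

\section{Comparison of the Classes}
\label{sec:large}

The classes share the limit in Eq.~\eqref{eq:limit}, and our bounds distinguish
them through $R$. For fixed $n$, Eq.~\eqref{eq:mean} extends to all three classes
the $O(\log(1/\epsilon))$ error proved for MaxWeight in \cite{HVM}.

\subsection{Large scale heavy traffic regime}

Since $R$ is explicit, we may let $n$ grow as $\epsilon$ shrinks. The result
widens the ranges of $\beta$ in \cite[Theorem 15]{JM}. It also covers $\Pi_3$,
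which was left open there, when $1/\delta$ is polynomial in $n$.

\begin{corollary}
\label{cor:large}
Let arrivals be Bernoulli, with $\bnu=\one/n$ and $\epsilon=O(n^{-\beta})$. Then
$(\epsilon/n)\,\ex\norm{\bar\q}_1\to1$ as $n\to\infty$ in each of the following
cases, where $\alpha_i\ge0$:
\begin{itemize}
\item[(i)] $\Pi_1(\bnu)$, with $1/W_1=O(n^{\alpha_1})$ and $\beta>2+\alpha_1$;
\item[(ii)] $\Pi_2$, with $W_2=O(n^{\alpha_2})$ and
$\beta>2+\max\{\alpha_2,1\}$;
\item[(iii)] $\Pi_3$, with $1/\delta=O(n^{\alpha_3})$ and $\beta>3+\alpha_3$.
\end{itemize}
\end{corollary}

\begin{proof}
Here $B=n$, $\nu_{\min}=1/n$, $\norm{\bnu}=1$ and
$\norm{\bsig}^2=(1-\epsilon)(n-1+\epsilon)$. In each case $R=O(n^\alpha)$ for
some $\alpha<\beta-1$. Since $\epsilon_0\ge8/R$, Theorem \ref{thm:main} applies
for large $n$. After multiplication by $\epsilon/n$, the right side of
Eq.~\eqref{eq:mean} is $nR\epsilon\log(6R^2/\epsilon)$, which tends to zero.
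\end{proof}

\section{Future work}

Corollary \ref{cor:large} does not cover pick-and-compare with a fixed number of
uniform samples, for which $\delta$ is of order $1/n!$. A polynomial $W$ in
Eq.~\eqref{eq:tail} would be enough to include it. Our bounds also leave out
MaxWeight for $\beta\le3$. Batching policies come close to the scaling
$n/\epsilon$ in that range \cite{AW}, and it would be useful to know how close
the present classes come.

\appendices

\section{The Drift Lemma}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Omit the argument $t$, and put $h=\norm{\w}$ and $h'=\norm{\w(t+1)}$. Since
$|x^+-y|\le|x-y|$ whenever $y\ge0$, Eq.~\eqref{eq:dyn} gives
\[
h'\le\norm{\q(t+1)-\y}\le\norm{\w+\ar-\s}=:h+\xi.
\]
Here $|\xi|\le\norm{\ar-\s}$, so $|\xi|\le W$ and $\ex_t\xi^2\le2W$ by
Eq.~\eqref{eq:step}. Expanding $(h+\xi)^2$ gives
$2h\xi\le2\ip{\w}{\ar-\s}+\norm{\ar-\s}^2$. By Eqs.~\eqref{eq:inward} and
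\eqref{eq:step},
\[
h\,\ex_t\xi\le-\gamma h+D+W.
\]

If $\gamma h>2(D+W)$, then $\ex_t\xi\le-\gamma/2=-4W/L$. As $|\xi|/L\le1/8$ and
$e^x\le1+x+x^2$ for $|x|\le1$,
\[
\ex_t\,e^{\xi/L}\le1-\frac{4W}{L^2}+\frac{2W}{L^2}\le1-\frac2{L^2}.
\]
If instead $\gamma h\le2(D+W)$, then
\[
\frac{h'}L\le\frac{h+W}L\le\frac{D+W}{4W}+\frac18\le\frac DW+\frac12.
\]
So, in either case,
\[
\ex_t\,e^{h'/L}\le\Big(1-\frac2{L^2}\Big)e^{h/L}+2e^{D/W}.
\]
Take expectations. By Eqs.~\eqref{eq:rec} and \eqref{eq:tail}, the limit
superior is at most $(L^2/2)\cdot4=2L^2$.
\end{proof}

\section{The Mean Queue Length}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Consider one slot in steady state, from $\q$ to $\q'=\q+\ar-\s+\un$. Put
$U=\norm{\un}_1$, so that $\norm{\un}\le\norm{\un}^2=U\le n$. From
$\ex\norm{\q'}_1=\ex\norm{\q}_1$ we get $\ex U=n\epsilon$.

By Eq.~\eqref{eq:same}, projection onto $\mathcal S$ removes the schedule:
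\[
\q'_\parallel-\un_\parallel
=\Big(\q_\parallel-\frac\epsilon n\one\Big)+(\ar-\blam)_\parallel.
\]
The last term is centered and independent of $\q$. Its mean squared norm is
$(2n-1)\norm{\bsig}^2/n^2$, because the entries of $\ar$ are independent and the
coefficient of $x_{ij}$ in Eq.~\eqref{eq:proj} is $(2n-1)/n^2$. Take mean
squared norms of both sides and cancel
$\ex\norm{\q'_\parallel}^2=\ex\norm{\q_\parallel}^2<\infty$. Since
$\ip{\q'}{\un}=0$, we have
$\ip{\q'_\parallel}{\un_\parallel}=-\ip{\q'_\perp}{\un}$, and so
\begin{multline}
\label{eq:identity}
\frac{2\epsilon}n\ex\norm{\q}_1-\frac{2n-1}{n^2}\norm{\bsig}^2\\
=\epsilon^2-\ex\norm{\un_\parallel}^2-2\,\ex\ip{\q'_\perp}{\un}.
\end{multline}
Both $\epsilon^2$ and $\ex\norm{\un_\parallel}^2$ lie in $[0,n\epsilon]$. Also
$\norm{\q'_\perp}\le Z:=z(\q')$, because $\calk\subset\mathcal S$. Hence the
right side has absolute value at most $n\epsilon+2\,\ex[ZU]$.

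Let $\ell=\log(2R^2/\epsilon)$. The inequality $x\le e^x$ gives
$Z/R\le\ell+e^{Z/R-\ell}$. By Eq.~\eqref{eq:ssc} and $U\le n$,
\[
\ex[ZU]\le R\ell\,\ex U+Rn\,e^{-\ell}\,\ex\,e^{Z/R}\le n\epsilon R(\ell+1).
\]
Multiplying Eq.~\eqref{eq:identity} by $n/(2\epsilon)$ bounds the left side of
Eq.~\eqref{eq:mean} by $n^2R\,(\ell+1+\frac1{2R})$. This is at most
$n^2R(\ell+\log3)$ for $R\ge16$, as required.
\end{proof}

\section{The Sampling Algorithms}

\begin{proof}[Proof of Lemma \ref{lem:examples}]
Further samples or flips cannot lower the weight, so it is enough to treat two
samples and one flip. Fix $\q$ and let $\bnu=\one/n$. If $\s$ and $\s'$ are
uniform schedules, possibly dependent, the heavier one has mean weight
\[
\ip{\q}{\bnu}+G(\s,\s'),\qquad G(\s,\s')=\tfrac12\ex|\ip{\q}{\s-\s'}|.
\]

Let $\s'$ be obtained from $\s$ by exchanging the outputs of two random inputs.
Then $\s'$ is uniform, and $\ip{\q}{\s-\s'}$ equals
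$c_{ijkl}=q_{ij}+q_{kl}-q_{il}-q_{kj}$, with indices uniform subject to $i\ne k$
and $j\ne l$. Note that $c_{ijkl}=0$ if $i=k$ or $j=l$. As in
\cite[Appendix F]{JM}, Eq.~\eqref{eq:proj} gives
$\sum_{k,l}c_{ijkl}=n^2q_{\perp ij}$, so
\[
G(\s,\s')\ge\frac1{2n^4}\sum_{i,j,k,l}|c_{ijkl}|
\ge\frac{\norm{\q_\perp}_1}{2n^2}.
\]
The entries of $\q_\perp$ sum to zero, so its positive entries sum to
$\frac12\norm{\q_\perp}_1$. By Eq.~\eqref{eq:same} and Lemma \ref{lem:dual},
\[
\tfrac12\norm{\q_\perp}_1\ge M(\q_\perp)=M(\q)-\ip{\q}{\bnu}\ge z(\q)/n.
\]
Thus $G(\s,\s')\ge z(\q)/n^3$, which proves the claim for one flip.

Now let $\s''$ be uniform and independent of $(\s,\s')$. Then
\[
G(\s,\s')\le G(\s,\s'')+G(\s'',\s')=2G(\s,\s''),
\]
so two independent samples gain at least $z(\q)/(2n^3)$.
\end{proof}

\end{document}
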